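\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:generic}}
\newtheorem*{introC}{Theorem~\ref{thm:notgraph}}
\newtheorem*{introD}{Theorem~\ref{thm:hilbert}}
\numberwithin{equation}{section}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cL}{\mathcal{L}}

\title{On the intersection ring and simplicial volume of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

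\begin{document}

\begin{abstract}
We determine, up to universal multiplicative constants, how much simplicial volume a closed three-manifold needs in order to carry a given rational intersection ring, ignoring $S^1\times S^2$ summands of the ring. The answer is a variant of tensor rank, and it vanishes exactly on the rings of graph manifolds. We show that not every three-manifold is homology cobordant to a graph manifold, even topologically and with rational coefficients; that a generic ring with first Betti number $n$ forces volume of order $n^3$ throughout a homology cobordism class; and that recognizing the rings of graph manifolds is as hard as Hilbert's tenth problem over $\bbq$.
\end{abstract}

\maketitle

\section{Introduction}

How much geometry does a homology cobordism class of $3$-manifolds require? For a ring $R$, an \emph{$R$-homology cobordism} between closed, oriented $3$-manifolds is a compact, oriented $4$-manifold cobounded by them, such that both inclusions are isomorphisms on homology with coefficients in $R$. Our cobordisms are topological unless we say otherwise, so our obstructions apply to smooth ones as well.

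Every class has an irreducible representative, by Livingston~\cite{Liv}, and a hyperbolic one, by Myers~\cite{Myers}. Cochran and Tanner~\cite{CT} showed that Seifert fibered spaces do not suffice. Doig and Horn~\cite{DH} computed the rational intersection rings of graph manifolds, characterized them when the graph is a tree, and found a manifold that is not homology cobordant to a tree graph manifold. They left open whether general graph manifolds represent every class, and they remarked that even the rings of trees are hard to recognize.

Mares, Nozaki and Taniguchi~\cite{MNT} recently settled the question for smooth $\bbz$-homology cobordism. Using instanton Floer theory, they found a hyperbolic homology sphere that minimizes simplicial volume in its smooth class. Since graph manifolds have simplicial volume zero, that class contains none. Their example is topologically homology cobordant to $S^3$, as is every homology sphere~\cite{Freedman}.

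In this paper we work out how the intersection ring constrains the geometry of an arbitrary closed $3$-manifold $M$. The ring is encoded by the triple cup product $\omega_M\in\bigwedge^3H_1(M;\bbq)$, and by Sullivan~\cite{Sullivan} every $3$-form occurs. Call two forms \emph{stably isomorphic} if they become isomorphic after adding variables that do not appear in them. Let $v(\omega)$ be the infimum of the simplicial volumes $\|M\|$ of the manifolds whose form is stably isomorphic to $\omega$. On the algebraic side, write
\[
\omega=\sum_{e}\gamma_e\wedge f_e\wedge f'_e+\sum_{j=1}^{r}g_j\wedge g'_j\wedge g''_j,
\]
where all the $f$'s and $g$'s lie in a subspace $T$ and the $\gamma_e$ are independent modulo $T$. The least possible $r$ is the \emph{defect} $d(\omega)$ (Definition~\ref{def:defect}).

\begin{introA}
There are universal constants $c,C>0$ such that every rational $3$-form $\omega$ satisfies
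\[
c\,d(\omega)\le v(\omega)\le C\,d(\omega).
\]
Moreover, $\omega$ is stably isomorphic to the form of a graph manifold if and only if $d(\omega)=0$.
\end{introA}

The form is invariant under $\bbq$-homology cobordism, so the left inequality bounds the volume of every manifold in a class. It answers the question of Doig and Horn in the topological category, using their own invariant.

\begin{introC}
For each $n\ge6$ there is a closed $3$-manifold with first Betti number $n$ that is not $\bbq$-homology cobordant to any graph manifold. There is also a rational homology sphere that is not $\bbz$-homology cobordant to any graph manifold.
\end{introC}

When the Betti number is held fixed, we find the exact order of growth of the volume that a ring can force.

\begin{introB}
There are universal constants $c',C'>0$ with the following properties. Every $3$-form on $\bbq^n$ is the form of a closed $3$-manifold with $\|M\|\le C'n^3$. For large $n$, and for $\omega$ outside a proper algebraic subset of $\bigwedge^3\bbq^n$, every closed $3$-manifold whose form is isomorphic to $\omega$ has $\|M\|\ge c'n^3$.
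\end{introB}

Finally, the difficulty in recognizing these rings is intrinsic.

\begin{introD}
There is an algorithm that turns a system of polynomial equations over $\bbq$ into a closed $3$-manifold $M$, in such a way that $M$ has the rational intersection ring of a graph manifold if and only if the system has a rational solution.
\end{introD}

A recent preprint~\cite{OpenAI} proves that Hilbert's tenth problem over $\bbq$ is undecidable. Given that result, no algorithm recognizes the intersection rings of graph manifolds. Nothing else in this paper depends on it.

Several of our ingredients have precedents. The terms $\gamma_e\wedge f_e\wedge f'_e$ are the products with torus classes found in~\cite{DH}, and building forms out of Borromean rings goes back to~\cite{Sullivan}. Costantino and Thurston~\cite{CoT} compared simplicial volume with shadow complexity, another quantity that vanishes precisely on graph manifolds; like them, we rely on the J{\o}rgensen--Thurston triangulation of the thick part. Encoding polynomial equations by rank-one matrices is familiar from work on the complexity of tensor rank~\cite{Hastad,SS,Shitov}.

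Two limitations should be noted. The ring gives only a lower bound for the least volume in a homology cobordism class, and for homology spheres it gives nothing. Also, Theorem~\ref{thm:hilbert} concerns the ring. We do not know whether one can decide if a given manifold is homology cobordant to a graph manifold.

\subsection*{Organization} Section~\ref{section:definitions} defines the defect and collects the geometric facts we use. Section~\ref{section:ring} computes the ring of a manifold cut along tori, and Section~\ref{section:realize} builds manifolds with a prescribed ring; together they prove Theorem~\ref{thm:main}. Section~\ref{section:examples} treats generic rings and matrix multiplication. Section~\ref{section:applications} gives the applications to graph manifolds.

\section{Definitions}\label{section:definitions}

All $3$-manifolds are compact and oriented. Homology has coefficients in a field $\bbf$. In Sections~\ref{section:definitions} and~\ref{section:ring}, and in Theorem~\ref{thm:notgraph}, this may be $\bbq$ or $\bbf_p$ with $p\ge5$. Elsewhere it is $\bbq$.

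\subsection{Forms and their defect}

\begin{defn}
A \emph{form} is a finite-dimensional vector space $H$ with an element $\omega\in\bigwedge^3H$. A \emph{stabilization} of it is the same element, regarded in $\bigwedge^3H'$ for some $H'\supset H$. The form of a closed $3$-manifold $M$ is the element $\omega_M\in\bigwedge^3H_1(M)$ with
\[
\omega_M(\xi,\eta,\zeta)=\langle\xi\smile\eta\smile\zeta,[M]\rangle\qquad(\xi,\eta,\zeta\in H^1(M)).
\]
\end{defn}

By Poincar\'e duality, $\omega_M$ carries the same information as the intersection ring. Connected sum and disjoint union both give the direct sum of forms, and adding $S^1\times S^2$ stabilizes. The ends of an $\bbf$-homology cobordism have isomorphic forms, because their fundamental classes agree in the cobordism.

An element of $\bigwedge^kH$ is \emph{decomposable} if it is a product of $k$ vectors. The \emph{rank} $\rk\omega$ is the least number of decomposable elements with sum $\omega$. Projecting $H'$ onto $H$ shows that stabilization does not change the rank. For $\xi\in H^*$, we call $\iota_\xi\omega\in\bigwedge^2H$ a \emph{contraction} of $\omega$.

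\begin{defn}\label{def:defect}
A \emph{splitting} of $(H,\omega)$ consists of a space $H'\supset H$, a subspace $T\subset H'$, and an expression
\begin{equation}\label{eq:splitting}
\omega=\sum_{e=1}^m\gamma_e\wedge\theta_e+\tau,
\end{equation}
in which the $\gamma_e\in H'$ are linearly independent modulo $T$, each $\theta_e\in\bigwedge^2T$ is decomposable, and $\tau\in\bigwedge^3T$. The \emph{defect} $d(\omega)$ is the least value of $\rk\tau$ over all splittings.
\end{defn}

The defect depends only on the stable isomorphism class.

\begin{lem}\label{lem:algebra}
In any splitting, each $\theta_e$ is a contraction of $\omega$. Without changing $\tau$, one may arrange that the $\theta_e$ are linearly independent. Moreover
\[
\rk\omega-\dim H\le d(\omega)\le\rk\omega,
\]
and $d(\omega)=\rk\omega$ if no nonzero contraction of $\omega$ is decomposable.
\end{lem}

\begin{proof}
Choose a functional $\xi$ on $H'$ that vanishes on $T$, takes the value $1$ on $\gamma_e$, and vanishes on the other $\gamma$'s. Then $\iota_\xi\omega=\theta_e$, and this depends only on $\xi|_H$.

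If $\theta_m=\sum_{e<m}a_e\theta_e$, replace each $\gamma_e$ by $\gamma_e+a_e\gamma_m$ and drop the last term. The result is again a splitting, so we may assume the $\theta_e$ independent. Being contractions, they then number at most $\dim H$, and there are none if no nonzero contraction is decomposable. Now use $\rk\omega\le m+\rk\tau$, and note that $T=H$, $m=0$ is always a splitting.
\end{proof}

\subsection{Graph manifolds and simplicial volume}

A \emph{graph manifold} is one that can be cut along disjoint tori into Seifert fibered spaces. The tori may be compressible, so this class is closed under Dehn filling and connected sum. Let $P$ be a pair of pants.

We use the following standard facts about the simplicial volume $\|\cdot\|$; see~\cite{Gromov,Soma} and~\cite[Chapter 6]{Thurston}. It is additive under connected sum, it is subadditive under gluing along boundary tori, and it vanishes on Seifert fibered spaces. Hence it vanishes on graph manifolds and does not increase under Dehn filling. For a closed prime manifold, it is the total volume of the hyperbolic pieces of the geometric decomposition, divided by the volume of the regular ideal tetrahedron.

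We also use the theorem of J{\o}rgensen and Thurston (\cite[Section 5.11]{Thurston}, \cite{KR}). From any complete, orientable hyperbolic $3$-manifold of finite volume one can remove cusp neighborhoods and disjoint solid tori, so that what remains has a triangulation whose number of tetrahedra is at most a universal constant times the volume.

\begin{lem}\label{lem:pieces}
There is a universal constant $K$ with the following property. For every closed $M$, the disjoint union of the prime summands of $M$ can be cut along disjoint tori into solid tori, copies of $P\times S^1$, and a manifold $X$ that has a $\Delta$-complex structure with at most $K\|M\|$ tetrahedra. Here $X$ may be empty or disconnected, and no torus has $X$ on both sides.
\end{lem}

\begin{proof}
By geometrization, the prime summands can be cut along tori into Seifert fibered and hyperbolic pieces. Let $X$ be what remains of the hyperbolic pieces in the J{\o}rgensen--Thurston theorem, barycentrically subdivided. Its complement consists of Seifert fibered pieces, solid tori and collars $T^2\times I$.

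Cut the base of each Seifert fibered piece or collar into pairs of pants, M\"obius bands, and disks with at most one cone point. Over these lie copies of $P\times S^1$, twisted $I$-bundles over the Klein bottle, and solid tori. The twisted $I$-bundle also fibers over a disk with two cone points, so it is a union of $P\times S^1$ and two solid tori.
\end{proof}

\section{The intersection ring of a manifold cut along tori}\label{section:ring}

Our plan is to assign a $3$-form to each piece of a decomposition along tori. These forms add up to $\omega_M$, and each is well defined up to terms coming from the boundary tori.

\subsection{The form of a piece}

Let $N$ be a $3$-manifold whose boundary is a union of tori, and let $\varphi\colon H_1(N)\to H$ be a linear map. For a torus $S\subset N$ with oriented basis $\mu,\lambda$ of $H_1(S;\bbz)$, put
\[
H_S=\varphi(H_1(S)),\qquad \theta_S=\varphi(\mu)\wedge\varphi(\lambda).
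\]
Note that $\bigwedge^3H_S=0$.

Represent $\varphi\in H^1(N;H)$ by a singular cocycle $a$. We say that $a$ is \emph{adapted to $S$} if its values on the $1$-simplices in $S$ lie in $H_S$, and simply \emph{adapted} if this holds for every boundary torus. A representative adapted to any given family of disjoint tori exists. Indeed, $a|_S$ is cohomologous to a cocycle with values in $H_S$, and we can correct $a$ by the coboundary of a function supported on the tori. Applying this with $H$ replaced by the image of $\varphi$, we can also make all values of $a$ lie in that image.

We multiply $\bigwedge H$-valued cochains by the cup product followed by the wedge product. For adapted $a$ and a relative fundamental cycle $z$, define
\[
\Omega(N,a)=\tfrac16\,(a\cdot a\cdot a)(z)\in{\textstyle\bigwedge^3H}.
\]
This does not depend on $z$, since $a^3$ is a cocycle that vanishes on chains in $\del N$.

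\begin{lem}\label{lem:piece}
The element $\Omega(N,a)$ has the following properties.
\begin{enumerate}
\item If $N$ has a $\Delta$-complex structure with $t$ tetrahedra, then $\rk\Omega(N,a)\le t$.
\item If $a$ and $b$ are adapted representatives of $\varphi$, then
\[
\Omega(N,b)-\Omega(N,a)\in\sum_{S\subset\del N}H\wedge\theta_S.
\]
\item If $N$ is closed and is cut along disjoint tori into pieces $N_i$, and $a$ is adapted to these tori, then $\varphi_*\omega_N=\sum_i\Omega(N_i,a|_{N_i})$.
\item If $N$ is a solid torus or $P\times S^1$, then $\Omega(N,a)\in\sum_{S\subset\del N}H\wedge\theta_S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each tetrahedron $\sigma$ contributes $\pm\frac16\,a(\sigma_{01})\wedge a(\sigma_{12})\wedge a(\sigma_{23})$.

(2) Write $b-a=\delta g$. Then
\[
b^3-a^3=\delta\,(g\cdot b\cdot b-a\cdot g\cdot b+a\cdot a\cdot g),
\]
so the difference is found by evaluating the expression in parentheses on $\del N$. On a boundary torus $S$ the values of $\delta g$ lie in $H_S$. Hence $g|_S=u+g_0$, where $u\in H$ is constant and $g_0$ has values in $H_S$. The terms involving $g_0$ lie in $\bigwedge^3H_S=0$. Each of $b\cdot b$, $a\cdot b$ and $a\cdot a$ takes the value $2\theta_S$ on $[S]$, so the terms involving $u$ add up to $6\,u\wedge\theta_S$.

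(3) Write $[a]=\sum\xi_k\otimes h_k$ in a basis $h_k$ of $H$. The triple cup product is alternating, so $a^3[N]=6\,\varphi_*\omega_N$. Now take a fundamental cycle that is a sum of relative fundamental cycles of the pieces.

(4) By (2), we may assume that $a$ has values in the image of $\varphi$. For a solid torus this image has dimension at most one, so $\Omega(N,a)=0$. For $P\times S^1$ it is spanned by the images $d_1,d_2$ of two boundary curves of $P$ and the image $h$ of the fiber. Thus $\Omega(N,a)$ is a multiple of $d_1\wedge(d_2\wedge h)$, and $d_2\wedge h=\pm\theta_S$ for one of the boundary tori.
\end{proof}

\subsection{Assembling the pieces}

For each oriented homeomorphism type of manifold $X$ with toral boundary, fix an adapted cocycle $a_X$ representing the identity of $H_1(X)$. Put $\Omega_X=\Omega(X,a_X)\in\bigwedge^3H_1(X)$.

\begin{prop}\label{prop:structure}
Let $M$ be closed, let $X$ be as in Lemma~\ref{lem:pieces}, and let $\varphi\colon H_1(X)\to H_1(M)$ be induced by inclusion. Then $\omega_M$ has a splitting, with $H'=H_1(M)$, of the form
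\[
\omega_M=\sum_{e=1}^m\gamma_e\wedge\theta_e+\varphi_*\Omega_X,\qquad m\le\dim H_1(M).
\]
\end{prop}

\begin{proof}
Replace $M$ by the disjoint union of its prime summands, and put $H=H_1(M)$. Let $T\subset H$ be the sum of the images of the first homology groups of the pieces. Then $\varphi_*\Omega_X\in\bigwedge^3T$, and $\theta_S\in\bigwedge^2T$ for every cutting torus $S$.

Represent the identity of $H$ by a cocycle adapted to all the cutting tori. Its restriction to $X$ and the cocycle $\varphi\circ a_X$ are both adapted representatives of $\varphi$. Parts (2), (3) and (4) of Lemma~\ref{lem:piece} therefore give
\[
\omega_M\in\varphi_*\Omega_X+\sum_SH\wedge\theta_S.
\]
Choose tori $S_1,\dots,S_m$ such that the elements $\theta_e=\theta_{S_e}$ form a basis for the span of all the $\theta_S$. Then $\omega_M=\sum\gamma_e\wedge\theta_e+\varphi_*\Omega_X$ for some $\gamma_e\in H$.

It remains to see that the $\gamma_e$ are independent modulo $T$. Let $\xi_e\in H^*$ be the intersection number with $S_e$. It vanishes on $T$, so
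\[
\iota_{\xi_e}\omega_M=\sum_{k}\xi_e(\gamma_k)\,\theta_k.
\]
On the other hand, $\omega_M(\xi_e,\eta,\zeta)=\pm\langle\eta\smile\zeta,[S_e]\rangle$, which says that $\iota_{\xi_e}\omega_M=\pm\theta_e$. Hence $\xi_e(\gamma_k)=\pm\delta_{ek}$. This proves independence, and with it the bound on $m$.
\end{proof}

Combining this with Lemmas~\ref{lem:pieces} and~\ref{lem:piece}(1) gives the following.

\begin{thm}\label{thm:lower}
Every closed $3$-manifold satisfies $d(\omega_M)\le K\|M\|$. In particular, the form of a graph manifold has defect zero.
\end{thm}

\section{Manifolds with a prescribed intersection ring}\label{section:realize}

We now reverse the process. Linear combinations of homology classes can be formed using only Seifert fibered pieces, at the cost of extra homology that takes no part in the products. Each triple product then requires one copy of the Borromean rings.

\subsection{Linear combinations}

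\begin{lem}\label{lem:wiring}
Let $w_1,\dots,w_s$ be nonzero vectors in $\bbz^n$. There is a closed $3$-manifold $N$, each component of which is a connected sum of copies of $S^1\times S^2$, and a link $L_1\cup\dots\cup L_s\subset N$ with these properties:
\begin{enumerate}
\item $H_1(N;\bbz)=\bbz^n\oplus\bbz^k$ and $[L_j]=w_j$, where $k$ is at most $n$ times the number of $w_j$ that are not standard basis vectors;
\item the exterior of the link is a graph manifold;
\item if $w_j$ is a standard basis vector whose coordinate vanishes in all the other $w$'s, then $L_j$ is the circle $S^1\times\mathrm{pt}$ in a component $S^1\times S^2$ that misses the rest of the link.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $n$ disjoint copies of $S^1\times S^2$. For each nonzero coordinate $w_{ji}$, take a separate circle $S^1\times\mathrm{pt}$ in the $i$th copy. Replace it by a cable winding $w_{ji}$ times, or just orient it suitably if $w_{ji}=\pm1$. The exterior of these curves is made of products (planar surface)$\times S^1$ and cable spaces.

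Next, for each $j$, join the curves belonging to $w_j$ into a single knot, two at a time. To join two curves, remove a small ball meeting each in an arc, and identify the two boundary spheres so that the oriented curves match up. This either forms the connected sum of two components of the ambient manifold or adds an $S^1\times S^2$ summand. The new knot is homologous to the sum of the two old ones. The exterior changes by attaching $P\times S^1$ along two boundary tori, with the fiber glued to the meridians, so it remains a graph manifold. Fewer than $n$ joins are needed for each $w_j$, and none for a standard basis vector.
\end{proof}

\subsection{Triple products}

Let $B$ be the exterior of the Borromean rings. Its longitudes are null-homologous, and its meridians are a basis of $H_1(B)$. Filling all three longitudes gives $T^3$, and the cores of the fillings are three disjoint coordinate circles.

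Filling just one longitude therefore gives $T^3$ with two disjoint coordinate circles removed. This is a graph manifold: two tori parallel to both circles, and separating them, cut it into two copies of $P\times S^1$.

\begin{prop}\label{prop:realize}
Suppose $\omega$ has a splitting with $\dim H'=n$ and $\rk\tau=r$. Then there is a closed, connected $M$ such that $\omega_M$ is isomorphic to a stabilization of $(H',\omega)$ and $\|M\|\le r\|B\|$. If $r=0$, then $M$ is a graph manifold with $b_1(M)\le2n^2+3n$.
\end{prop}

\begin{proof}
Discarding zero terms, write $\omega$ as a sum of $m+r$ products of three nonzero vectors. In each of the first $m$ products one factor is $\gamma_e$, and all other factors lie in $T$. Choose a basis of $H'$ containing the $\gamma_e$ and a basis of $T$. After rescaling the latter, all the factors have integer coordinates. Apply Lemma~\ref{lem:wiring} to the $3(m+r)$ factors, obtaining a link in $N$ with exterior $E$.

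For each product $w\wedge w'\wedge w''$, glue a copy of $B$ to the three corresponding boundary tori of $E$. Send the meridians of $B$ to longitudes of the link, and the longitudes of $B$ to meridians of the link. Call the resulting closed, oriented manifold $M$.

The meridians of the link are null-homologous in $M$, so $H_1(E)\to H_1(M)$ factors through a map $H_1(N)\to H_1(M)$. This map is injective. Indeed, any class in $H^1(N)$ vanishes on the meridians of the link, so its restriction to $E$ extends over every copy of $B$. By Mayer--Vietoris, the cokernel has dimension equal to the first Betti number of the dual graph, which is at most $2(m+r)$.

Every gluing torus $S$ contains a null-homologous essential curve, so $\theta_S=0$. By Lemma~\ref{lem:piece}(2), the forms of the pieces do not depend on the choice of adapted cocycle. We compute them by filling the null-homologous slopes and applying parts (3) and (4) of that lemma. Filling $E$ gives $N$, whose form is zero. Filling $B$ gives $T^3$, so $B$ contributes $w\wedge w'\wedge w''$, once its meridians have been oriented to make the sign positive. Thus $\omega_M$ is the image of $\omega$ under the injection $H'\subset H_1(N)\to H_1(M)$.

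By Lemma~\ref{lem:wiring}(3), each of the first $m$ copies of $B$ is glued to a solid torus that fills one of its longitudes. So $M$ is the union of a graph manifold and $r$ copies of $B$, and $\|M\|\le r\|B\|$. If $M$ is disconnected, replace it by the connected sum of its components. When $r=0$, we have $b_1(M)\le n+2mn+2m\le2n^2+3n$.
\end{proof}

\begin{thm}\label{thm:main}
There are universal constants $c,C>0$ such that every rational $3$-form $\omega$ satisfies
\[
c\,d(\omega)\le v(\omega)\le C\,d(\omega).
\]
Moreover, $\omega$ is stably isomorphic to the form of a graph manifold if and only if $d(\omega)=0$.
\end{thm}

\begin{proof}
Take $c=1/K$ and $C=\|B\|$, and combine Theorem~\ref{thm:lower} with Proposition~\ref{prop:realize}.
\end{proof}

\section{Examples: generic rings and matrix multiplication}\label{section:examples}

A form on $\bbq^n$ has rank at most $\binom n2$, so $v(\omega)=O(n^2)$. The manifolds that achieve this have extra homology. A homology cobordism class does not allow extra homology, and we now show that the volume it needs can be much larger.

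Recall that if all linking numbers of a link in $S^3$ vanish, then the form of its zero-surgery has Milnor's triple linking numbers as coefficients, up to an overall sign~\cite{Turaev}. Both are counts of triple points of Seifert surfaces, each chosen to miss the other components. For surgery with coefficient $p$ on every component, the same surfaces close up to cycles modulo $p$ inside the filling solid tori. So the same statement holds for that manifold over $\bbf_p$. The sign is immaterial, since $\omega$ and $-\omega$ are isomorphic.

\begin{lem}\label{lem:link}
Given integers $m_{ijk}$ for $1\le i<j<k\le n$, one can effectively construct an $n$-component link in $S^3$ with linking numbers zero and triple linking numbers $m_{ijk}$, whose exterior has simplicial volume at most $C'n^3$. Here $C'$ is a universal constant.
\end{lem}

\begin{proof}
The link will be the closure of a product of pure braids $\beta_{ij}$, one for each pair $i<j$. To form $\beta_{ij}$, bring strands $i$ and $j$ next to each other at the far left. Then carry the pair across the other strands, one at a time. Whenever the pair arrives beside a strand $k>j$, insert the commutator $[\sigma_1^{2m},\sigma_2^2]$ on these three adjacent strands, with $m=\pm m_{ijk}$. Finally, undo all the moves other than the insertions.

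Each insertion has linking numbers zero and a single triple linking number, $\pm m$. Triple linking numbers add on the commutator subgroup of the pure braid group, so a suitable choice of signs gives the required values.

Apart from the twists $\sigma_1^{\pm2m}$, each $\beta_{ij}$ has $O(n)$ crossings. Each of those twists can be produced by surgery on a circle around the two strands. So our link exterior is a Dehn filling of the exterior of a link with $O(n^3)$ crossings, and the latter can be triangulated with $O(n^3)$ tetrahedra.
\end{proof}

\begin{thm}\label{thm:generic}
There are universal constants $c',C'>0$ with the following properties. Every $3$-form on $\bbq^n$ is the form of a closed $3$-manifold with $\|M\|\le C'n^3$. For large $n$, and for $\omega$ outside a proper algebraic subset of $\bigwedge^3\bbq^n$, every closed $3$-manifold whose form is isomorphic to $\omega$ has $\|M\|\ge c'n^3$.
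\end{thm}

\begin{proof}
Rescaling the basis makes the coefficients of a form integers, so the first statement follows from Lemma~\ref{lem:link}.

For the second, fix $n$ and $V$, and consider all $M$ with $b_1(M)=n$ and $\|M\|\le V$. We will bound the number of parameters on which their forms depend. Cut the prime summands of $M$ as in Lemma~\ref{lem:pieces}. There are finitely many possibilities for $X$, and hence for $\Omega_X$. The number $p$ of boundary tori of $X$ is at most $4KV$. Let $G$ be the union of the other pieces, omitting any closed components.

\emph{Step 1: $G$ can be cut along tori into at most $2n+p$ blocks, each with at most three boundary tori.} Start with the solid tori and the copies of $P\times S^1$ as blocks. Whenever a block with at most two boundary tori is adjacent to a different block, glue the two together along one common torus. The new block again has at most three boundary tori.

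When this process stops, consider a component of $G$ that has $q\ge1$ boundary tori and whose dual graph has first Betti number $b$. Either it consists of a single block, or all its blocks have three boundary tori. In the second case it has $2b-2+q$ blocks, by an Euler characteristic count. The numbers $q$ sum to $p$. The numbers $b$ sum to at most $n$, because the first homology of the dual graph of the whole decomposition is a quotient of $H_1(M)$. This proves the claim.

\emph{Step 2: the image $I$ of $H^1(M)\to H^1(X)$ depends on few parameters.} Choose a basis for $H^1$ of each remaining cutting torus, using fixed bases on $\del X$. For a block $Y$, the image of $H^1(Y)\to H^1(\del Y)$ is a subspace $U_Y$ of $\bbq^2$, $\bbq^4$ or $\bbq^6$. It is thus a point of a Grassmannian of dimension at most $9$.

By Mayer--Vietoris, a class on $X$ lies in $I$ exactly when its restrictions to $\del X$ can be completed to a choice of classes on all these tori that lies in every $U_Y$. Hence $I$ is obtained by linear algebra from $X$, from one of finitely many gluing patterns, and from at most $9(2n+p)$ parameters.

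\emph{Step 3: counting.} Identify $H_1(M)$ with $\bbq^n$ in any way. The map $\varphi\colon H_1(X)\to\bbq^n$ is the transpose of a linear map $\bbq^n\to I$, and $\dim I\le n$. So $\varphi$ involves at most $n^2$ further parameters. By Proposition~\ref{prop:structure}, $\omega_M$ is the sum of $\varphi_*\Omega_X$ and at most $n$ decomposable elements, which involve at most $3n^2$ parameters.

Now let all the parameters range over $\bbc$, subject to $\dim I\le n$. We find that the forms under consideration lie in a finite union of constructible subsets of $\bigwedge^3\bbc^n$, each of dimension at most
\[
9(2n+4KV)+4n^2.
\]
Take $V=c'n^3$ with $c'=1/(432K)$. The bound becomes $n^3/12+4n^2+18n$, which is less than $\binom n3$ for large $n$. The union then lies in a proper algebraic subset of $\bigwedge^3\bbc^n$. Rational points are Zariski dense, so its rational points form a proper algebraic subset of $\bigwedge^3\bbq^n$.
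\end{proof}

Thus for large $n$ there are manifolds with $b_1=n$ and simplicial volume at most $C'n^3$, such that every manifold $\bbq$-homology cobordant to them has simplicial volume at least $c'n^3$.

For particular forms, Theorem~\ref{thm:main} shows that estimating the volume is a problem in algebraic complexity.

\begin{exam}
Let $A_1,A_2,A_3$ be three copies of the space of $n\times n$ matrices, with bases $x_{ij}$, $y_{ij}$, $z_{ij}$, and let
\[
\mu_n=\sum_{i,j,k}x_{ij}\wedge y_{jk}\wedge z_{ki}.
\]
Let $R(n)$ be the tensor rank of $n\times n$ matrix multiplication over $\bbq$. Clearly $\rk\mu_n\le R(n)$. The component in $A_1\otimes A_2\otimes A_3$ of a decomposable $3$-form has tensor rank at most $6$, so $R(n)\le6\rk\mu_n$.

If $\xi$ is nonzero on $A_1$, then the component of $\iota_\xi\mu_n$ in $A_2\otimes A_3$ has rank at least $n$. For a decomposable $2$-form this rank is at most $2$. By symmetry, no nonzero contraction is decomposable when $n\ge3$, and then $d(\mu_n)=\rk\mu_n$. Therefore
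\[
\tfrac c6\,R(n)\le v(\mu_n)\le C\,R(n).
\]
The exponent of matrix multiplication is exactly the growth exponent of the least simplicial volume that carries these rings.
\end{exam}

\section{Applications: homology cobordism and recognition of graph manifolds}\label{section:applications}

\subsection{Manifolds that are not homology cobordant to graph manifolds}

The example of Doig and Horn has the form $a\wedge b\wedge c+a\wedge e\wedge f+b\wedge d\wedge e$. Taking $T$ to be the span of $a,b,e$ shows that its defect is zero. One more Borromean term is enough to escape all graph manifolds.

\begin{exam}\label{exam:six}
Let $\bbf$ be $\bbq$ or $\bbf_7$, so that $-1$ is not a square. On the space with basis $x_1,x_2,x_3,y_1,y_2,y_3$, consider
\[
\omega_0=x_1\wedge x_2\wedge x_3-x_1\wedge y_2\wedge y_3-y_1\wedge x_2\wedge y_3-y_1\wedge y_2\wedge x_3.
\]
Over $\bbf(i)$ we have $2\omega_0=Z+\bar Z$, where $Z=z_1\wedge z_2\wedge z_3$ and $z_j=x_j+iy_j$. Let $\xi$ be a nonzero functional defined over $\bbf$. Then some $\xi(z_j)$ is nonzero, so $\iota_\xi Z$ is a nonzero decomposable $2$-form on the span of the $z_j$. Its conjugate lives on the complementary span of the $\bar z_j$. Hence $\iota_\xi\omega_0$ has nonzero square, and so it is neither zero nor decomposable. By Lemma~\ref{lem:algebra}, $d(\omega_0)=\rk\omega_0>0$.
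\end{exam}

\begin{thm}\label{thm:notgraph}
For each $n\ge6$ there is a closed $3$-manifold with first Betti number $n$ that is not $\bbq$-homology cobordant to any graph manifold. There is also a rational homology sphere that is not $\bbz$-homology cobordant to any graph manifold.
\end{thm}

\begin{proof}
Take a six-component link as in Lemma~\ref{lem:link} whose triple linking numbers are the coefficients of $\omega_0$. Its zero-surgery $M_0$ has form $\omega_0$ over $\bbq$, and adding $n-6$ summands $S^1\times S^2$ does not change the defect. Surgery with coefficient $7$ on each component gives a manifold with first homology $(\bbz/7)^6$ and form $\omega_0$ over $\bbf_7$. A $\bbz$-homology cobordism is also an $\bbf_7$-homology cobordism. In both cases Example~\ref{exam:six} and Theorem~\ref{thm:lower} apply.
\end{proof}

Six is the smallest Betti number at which the rational ring can give such an obstruction. In dimension at most five, every nonzero form is isomorphic to a stabilization of the form of $T^3$ or of $\Sigma_2\times S^1$.

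The example also gives explicit classes of large volume. Every contraction of the direct sum of $k$ copies of $\omega_0$ by a nonzero functional is nonzero and indecomposable. So its defect equals its rank, and the rank is at least $2k$ because the factors must span all $6k$ dimensions. Every manifold $\bbq$-homology cobordant to the connected sum of $k$ copies of $M_0$ therefore has simplicial volume at least $2k/K$.

\subsection{Recognizing the rings of graph manifolds}

Take a system of polynomial equations over $\bbq$. By introducing new variables, we may assume that it has $q\ge2$ equations in unknowns $x_1,\dots,x_s$, each of which is either affine linear or of the form $x_ix_j=x_k$ with $i,j,k$ distinct. Add a homogenizing variable $x_0$. Assign to a product equation, and to a linear equation with homogenization $\ell=0$, the respective matrices
\[
\begin{pmatrix}x_0&x_i\\x_j&x_k\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}x_0&0\\0&\ell(x_0,\dots,x_s)\end{pmatrix}.
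\]
When $x_0=1$, each matrix is singular exactly when its equation holds.

Let $\cL$ be the space of $2q\times2q$ rational matrices whose $q$ diagonal blocks are these matrices, evaluated at some common point of $\bbq^{s+1}$. The entries outside the diagonal blocks are arbitrary.

\begin{lem}\label{lem:rankone}
The space $\cL$ is spanned by matrices of rank one if and only if the system has a rational solution.
\end{lem}

\begin{proof}
Any choice of singular diagonal blocks $u_bv_b^{\mathsf T}$ extends to a matrix of rank at most one, by concatenating the vectors $u_b$ and the vectors $v_b$. At the point where one $x_i$ with $i\ge1$ equals $1$ and all other variables vanish, each block has at most one nonzero entry, so this applies. The matrices so obtained, together with the matrix units outside the diagonal blocks, span the hyperplane $\{x_0=0\}$ of $\cL$.

Hence $\cL$ is spanned by matrices of rank one exactly when it contains one with $x_0=1$. Such a matrix has singular diagonal blocks, so it gives a solution. Conversely, a solution gives singular blocks, and these extend to such a matrix.
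\end{proof}

Regard $\cL$ as a subspace of $A\otimes A'\subset\bigwedge^2(A\oplus A')$, where $A$ and $A'$ are copies of $\bbq^{2q}$ indexing the rows and the columns. A nonzero element of $\cL$ is decomposable exactly when it has rank one as a matrix. Let $Q_1,\dots,Q_t$ be a basis of $\cL$, let $D$ be a new space with basis $u_1,\dots,u_t$, and put
\[
\omega_\cL=\sum_{l=1}^tu_l\wedge Q_l\in{\textstyle\bigwedge^3}(D\oplus A\oplus A').
\]

\begin{lem}\label{lem:defectzero}
The defect of $\omega_\cL$ is zero if and only if $\cL$ is spanned by matrices of rank one. In that case there is a splitting with $\tau=0$ and $H'=D\oplus A\oplus A'$.
\end{lem}

\begin{proof}
If $\cL$ has a basis of matrices of rank one, rewrite $\omega_\cL$ using that basis and the corresponding basis of $D$. This is a splitting with $T=A\oplus A'$ and $\tau=0$.

Conversely, suppose that $\omega_\cL=\sum\gamma_e\wedge\theta_e$ is a splitting. By Lemma~\ref{lem:algebra}, each $\theta_e$ is a decomposable contraction
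\[
\iota_\xi\omega_\cL=\sum_l\xi(u_l)\,Q_l-\sum_lu_l\wedge\iota_\xi Q_l .
\]
We claim that $\xi$ vanishes on $A\oplus A'$. This $2$-form has no component in $\bigwedge^2D$. Being decomposable, it can then be written with one factor in $A\oplus A'$. So its component in $D\otimes(A\oplus A')$ has rank at most one, which means that $\{\iota_\xi Q:Q\in\cL\}$ has dimension at most one.

Suppose that $\xi(a)\ne0$ for a standard basis vector $a$ of $A$; the case of $A'$ is symmetric. Since $q\ge2$, there are two standard basis vectors $b,b'$ of $A'$ outside the block of $a$, and then $a\wedge b$ and $a\wedge b'$ lie in $\cL$. Their contractions $\xi(a)b-\xi(b)a$ and $\xi(a)b'-\xi(b')a$ are independent. This contradiction proves the claim.

It follows that each $\theta_e$ lies in $\cL$ and has rank at most one. Finally, let $\xi$ be a functional that is dual to $u_l$ on $D$ and vanishes on $A\oplus A'$. Then $Q_l=\iota_\xi\omega_\cL=\sum_e\xi(\gamma_e)\theta_e$. So the $\theta_e$ span $\cL$.
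\end{proof}

\begin{thm}\label{thm:hilbert}
There is an algorithm that turns a system of polynomial equations over $\bbq$ into a closed $3$-manifold $M$, in such a way that $M$ has the rational intersection ring of a graph manifold if and only if the system has a rational solution.
\end{thm}

\begin{proof}
Compute $\omega_\cL$, and let $n=\dim(D\oplus A\oplus A')$. Stabilize $\omega_\cL$ to dimension $2n^2+3n$, clear denominators by rescaling the basis, and let $M$ be zero-surgery on the link given by Lemma~\ref{lem:link}.

If $M$ has the ring of a graph manifold, then $d(\omega_\cL)=0$ by Theorem~\ref{thm:lower}. The system then has a solution, by Lemmas~\ref{lem:defectzero} and~\ref{lem:rankone}.

Conversely, suppose there is a solution. The same two lemmas and Proposition~\ref{prop:realize} give a graph manifold with $b_1\le2n^2+3n$ whose form is a stabilization of $\omega_\cL$. Adding summands $S^1\times S^2$ until the Betti numbers agree produces a graph manifold with the ring of $M$.
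\end{proof}

The main theorem of the preprint~\cite{OpenAI} states that no algorithm decides whether a polynomial with integer coefficients has a rational zero. Together with Theorems~\ref{thm:main} and~\ref{thm:hilbert}, it gives the following.

\begin{cor}
No algorithm decides whether a closed $3$-manifold has the rational intersection ring of a graph manifold. Likewise, no algorithm computes $v(\omega)$ to within a constant factor.
\end{cor}

\begin{proof}
The first statement is immediate. For the second, $v(\omega_\cL)$ is zero when the system has a rational solution, and is at least $c$ when it does not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} T. Cochran and D. Tanner, \emph{Homology cobordism and Seifert fibered 3-manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem{CoT} F. Costantino and D. Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. \textbf{1} (2008).

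\bibitem{DH} M. Doig and P. Horn, \emph{On the intersection ring of graph manifolds}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1412.3990.

\bibitem{Freedman} M. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem{Gromov} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982).

\bibitem{Hastad} J. H{\aa}stad, \emph{Tensor rank is NP-complete}, J. Algorithms \textbf{11} (1990).

\bibitem{KR} T. Kobayashi and Y. Rieck, \emph{A linear bound on the tetrahedral number of manifolds of bounded volume (after J{\o}rgensen and Thurston)}, Contemp. Math. \textbf{560} (2011).

\bibitem{Liv} C. Livingston, \emph{Homology cobordisms of 3-manifolds, knot concordances, and prime knots}, Pacific J. Math. \textbf{94} (1981).

\bibitem{MNT} B. Mares, Y. Nozaki and M. Taniguchi, \emph{The homology cobordism group is not generated by graph homology 3-spheres}, arXiv:2609.15415 (2026).

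\bibitem{Myers} R. Myers, \emph{Homology cobordisms, link concordances, and hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem{OpenAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint (2026), \url{github.com/openai/math}.

\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}, \emph{The complexity of tensor rank}, Theory Comput. Syst. \textbf{62} (2018).

\bibitem{Shitov} Y. Shitov, \emph{How hard is the tensor rank?}, arXiv:1611.01559 (2016).

\bibitem{Soma} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981).

\bibitem{Sullivan} D. Sullivan, \emph{On the intersection ring of compact three manifolds}, Topology \textbf{14} (1975).

\bibitem{Thurston} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes (1980).

\bibitem{Turaev} V. Turaev, \emph{Cohomology rings, linking forms and invariants of spin structures of three-dimensional manifolds}, Math. USSR-Sb. \textbf{48} (1984).

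\end{thebibliography}

\end{document}
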